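# Small Quantum Cohomology Is Not a Crepant Invariant: Counterexamples to Ruan's Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruan's Crepant Resolution Conjecture predicts that the small quantum cohomology of a Gorenstein orbifold is obtained from that of a crepant resolution by continuing the exceptional quantum parameters to roots of unity. We prove that this is false in every dimension $n\ge 3$. It fails for the blow-up of $\mathbb P(1,1,1,3)$ at a point, and for a Calabi–Yau threefold. In every dimension $n\ge4$ we construct a toric orbifold for which it remains false when the roots of unity are replaced by arbitrary invertible power series. The proofs combine mirror symmetry with Schneider's theorem on elliptic periods, which excludes all paths of continuation at once.

## 1. Introduction

We show that the small quantum cohomology algebra of a Gorenstein orbifold need not occur in the analytic continuation of the small quantum cohomology of a crepant resolution.

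### Ruan's Conjecture

Let $\mathcal X$ be a Gorenstein orbifold with projective coarse moduli space $X$, and let $\pi\colon Y\to X$ be a projective crepant resolution. The small quantum cohomology $\mathrm{QC}(\mathcal X)$ is an algebra over a ring $\Lambda$ of power series in quantum parameters $u_1,\dots,u_s$. The algebra $\mathrm{QC}(Y)$ has parameters $q_1,\dots,q_r$, of which the last $r-s$ are *exceptional*: they belong to curves contracted by $\pi$. Ruan conjectured that $\mathrm{QC}(Y)$ becomes isomorphic to $\mathrm{QC}(\mathcal X)$ after analytic continuation in the exceptional parameters and a substitution
$$
q_i=\zeta_iu_i\quad(i\le s),\qquad q_i=\zeta_i\quad(i>s), \tag{1}
$$
where the $\zeta_i$ are roots of unity. See [6, Section 8] and [3, Section 1] for this statement, and [12], [11] for its cohomological form, in which $u=0$.

Coates, Iritani and Tseng [5] proved the conjecture for $\mathbb P(1,1,2)$ and $\mathbb P(1,1,1,3)$; in the second case their isomorphism depends on $u$. They also showed that the flat co-ordinates attached to $\mathcal X$ and $Y$ can differ, as Aganagic, Bouchard and Klemm had observed for $\mathbb C^3/\mathbb Z_3$ [1]. They therefore proposed a different conjecture, in terms of Givental's Lagrangian cones, and predicted that Ruan's would fail in general. Coates [3] put forward a candidate counterexample, the canonical bundle of $\mathbb P(1,1,3)$, and identified the obstacle to a proof: one must rule out every path of continuation and every choice of the $\zeta_i$.

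Coates and Ruan [6, Theorem 8.3] showed that the Coates–Iritani–Tseng Conjecture implies a *quantum-corrected* version of Ruan's Conjecture when $\mathcal X$ is semi-positive. In this version each $\zeta_i$ in (1) is replaced by an invertible power series in $u$.

### Overview of the Results

We call the algebra obtained from $\mathrm{QC}(Y)$ by a substitution (1), with arbitrary units $\zeta_i\in\Lambda$, a *specialization*. The *constant* specializations are a subclass containing all those in Ruan's Conjecture. Precise definitions are in Section 2.2.

**Theorem 1.1.** *Let $\mathcal X$ be one of the following:*

*(a) the blow-up of $\mathbb P(1,1,1,3)$ at a smooth point, or its product with a projective space;*

*(b) the Calabi–Yau threefold with one $\frac13(1,1,1)$ point constructed in Section 4.*

*Let $Y$ be the crepant resolution obtained by blowing up the singular locus. Then $\mathrm{QC}(\mathcal X)$ is not isomorphic to any constant specialization of $\mathrm{QC}(Y)$. In particular, Ruan's Conjecture is false in every dimension $n\ge3$.*

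So the quantum corrections of Coates and Ruan are necessary. Our second theorem shows that in general they are not sufficient.

**Theorem 1.2.** *For every $n\ge4$ there is a projective toric Gorenstein orbifold $\mathcal X$ of dimension $n$, with a projective crepant resolution $Y$, such that $\mathrm{QC}(\mathcal X)$ is not isomorphic to any specialization of $\mathrm{QC}(Y)$.*

In both theorems an isomorphism is an arbitrary isomorphism of $\Lambda$-algebras. It may depend on $u$, and it need not preserve the grading or the Poincaré pairing.

Every threefold is semi-positive. By [6], therefore, the bound $n\ge 4$ in Theorem 1.2 is optimal if the Coates–Iritani–Tseng Conjecture holds. Our results do not contradict that conjecture, a form of which is known for crepant toric wall-crossings [4]. They show that its passage from small to big quantum cohomology cannot be avoided. Our examples do not satisfy the Hard Lefschetz hypothesis of Bryan and Graber [2], and we make no claim about the cohomological conjecture.

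### Transcendence

We compute no orbifold Gromov–Witten invariants. We use only that they are rational numbers, so that every algebraic invariant of $\mathrm{QC}(\mathcal X)$ is a series with algebraic coefficients.

On the resolution, mirror symmetry identifies the endpoint of a path of continuation with an elliptic curve and a cycle on it. We arrange that some of the moduli of the specialized algebra determine this curve. An isomorphism with $\mathrm{QC}(\mathcal X)$ then forces the curve to be defined over $\overline{\mathbb Q}$. Further moduli determine the ratio of the quasi-period of the cycle to its period. By Schneider's theorem [13] this ratio is transcendental for every cycle, and hence for every path.

The geometric feature behind Theorem 1.1 is a curve with $c_1=0$ through the orbifold point, as in Coates's example [3]. For Theorem 1.2 we add a curve with $c_1=-1$.

### Plan of the Paper

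Section 2 defines specializations and the invariants of algebras that we use. Section 3 treats the blow-up of $\mathbb P(1,1,1,3)$, and Section 4 transfers the calculation to a Calabi–Yau threefold. Theorem 1.2 is proved in Section 5, using a computation given in Appendix A.

## 2. Specializations and Fields of Definition

### 2.1. Notation and Conventions

We use even-degree cohomology, and give $H^{2k}$ degree $k$. (Only the Calabi–Yau example has odd cohomology. There the even part is the centre of the full algebra, so nothing is lost.)

The Novikov ring $\Lambda$ consists of series $\sum c_du^d$ with $c_d\in\mathbb C$, where $d$ runs over effective curve classes on $X$. Its maximal ideal is $\mathfrak m$. The algebra $\mathrm{QC}(\mathcal X)$ is $H^\bullet_{\rm orb}(\mathcal X)\otimes\Lambda$ with structure constants $\sum_d\langle\phi_1,\phi_2,\phi_3\rangle_{0,3,d}\,u^d$. It is graded, with $\deg u^d=c_1\cdot d$, and in a rational basis these series have rational coefficients. The product on $Y$ is defined in the same way, using monomials $q^d$.

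If $N$ is a nef class on $X$, then setting $u^d=0$ whenever $N\cdot d>0$ defines a quotient of $\Lambda$. We call this *restriction to the face $N^\perp$*.

### 2.2. Specializations

In all our examples the exceptional locus of $\pi$ is a prime divisor $E$, and the contracted curve classes are multiples of a class $\ell$ with $E\cdot\ell=-3$. Write
$$
q^d=u^{\pi_*d}\,e^{-t(E\cdot d)/3},
$$
so that $q^\ell=e^t$. Each structure constant of $\mathrm{QC}(Y)$ becomes a formal series in $u$ whose coefficients are series in $e^{t/3}$.

**Definition 2.1.** Suppose that these coefficients converge for $\operatorname{Re}t\ll0$ and can be continued analytically along a path ending at $t_0\in\mathbb C$. Let $\kappa\colon H_2(X;\mathbb Z)\to\mathbb C^\times$ be a homomorphism, let $f_0\in\mathfrak m$, and let $f\in H^2(X)\otimes\mathfrak m$. The $\Lambda$-algebra obtained by the substitution
$$
t\mapsto t_0+f_0,\qquad u^d\mapsto\kappa(d)\,e^{f\cdot d}\,u^d
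$$
is a *specialization* of $\mathrm{QC}(Y)$. It is *constant* if $f_0=0$, $f=0$ and $\kappa$ takes algebraic values.

Every substitution (1) by roots of unity gives a constant specialization. Note that $t_0$ is arbitrary in Definition 2.1.

### 2.3. Forms Attached to an Algebra

Let $K$ be an algebraic closure of $\mathbb C((v))$, and let $L\subset K$ be the algebraic closure of $\overline{\mathbb Q}((v))$.

**Lemma 2.2.** $\mathbb C[[v]]\cap L=\overline{\mathbb Q}[[v]]$.

*Proof.* The group $\operatorname{Aut}(\mathbb C/\overline{\mathbb Q})$ acts on $\mathbb C[[v]]$ coefficientwise. A series that is algebraic over $\overline{\mathbb Q}((v))$ has a finite orbit. So does each of its coefficients, which is therefore algebraic. ∎

Let $A=A_0\oplus\dots\oplus A_n$ be a commutative graded $K$-algebra generated by $V=A_1$. Suppose that it satisfies Poincaré duality with respect to a trace $\int\colon A\to A_n\cong K$. Put
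$$
F(x)=\int x^n,\qquad x\in V.
$$
Let $W$ be the span of the second partial derivatives of $F$. It consists of the forms $x\mapsto\int x^{n-2}y$ with $y\in A_2$.

Now let $x*y=xy+\epsilon\,m(x,y)$ be a commutative deformation of $A$ over $K[\epsilon]/(\epsilon^2)$. Define a form $G$ of degree $n-1$ on $V$ by
$$
\epsilon\,G(x)=\int x^{*(n-1)} .
$$
These are the two leading terms of the Macaulay inverse system; compare [9].

We say that $F$ is *defined over $L$* if, in some basis of $V$, it is a scalar multiple of a form with coefficients in $L$. We say that $(F,G)$ is *defined over $L$* if moreover, in the same basis, $G$ is congruent modulo $V^*\cdot W$ to a scalar multiple of a form with coefficients in $L$.

**Lemma 2.3.** *(a) If $A\cong A'\otimes_LK$ for an $L$-algebra $A'$, then $F$ is defined over $L$.*

*(b) Let $A'$ be a non-negatively graded $L$-algebra with $A'_0=L$ and $\dim A_1'=\dim V$. Let $xy+\epsilon m'(x,y)$ be a deformation of $A'$ in which $m'$ raises degree by exactly one. If the deformation $*$ of $A$ is isomorphic to the base change of this one, then $(F,G)$ is defined over $L$.*

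*Proof.* Let $\mathfrak n$ be the maximal ideal of $A$. Then $V=\mathfrak n/\mathfrak n^2$, and up to a scalar $F$ is the map $x\mapsto x^n\in\mathfrak n^n$. This proves (a).

For (b), extend scalars to $K$. The isomorphism reduces modulo $\epsilon$ to an isomorphism $\varphi\colon A'\to A$, and for some linear map $\chi\colon A\to A$ we have
$$
m(x,y)=\varphi\, m'(\varphi^{-1}x,\varphi^{-1}y)+\chi(xy)-\chi(x)y-x\chi(y). \tag{2}
$$
Since $\dim A_1'=\dim\mathfrak n/\mathfrak n^2$, the algebra $A'$ is also generated in degree one. So $\varphi$ is the sum of a graded isomorphism $\varphi_0$ and terms that raise degree.

The form $G$ depends linearly on $m$, and only on its component of degree one. That component is given by (2), with $\varphi$ replaced by $\varphi_0$ and $\chi$ by its degree-one component $\chi_1$. The first term contributes the form attached to $m'$, transported by $\varphi_0$. The others contribute
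$$
\int\chi_1(x^{n-1})-(n-1)\int x^{n-2}\chi_1(x).
$$
By Poincaré duality the first integral equals $\int x^{n-1}y$ for some fixed $y\in V$. So both integrals lie in $V^*\cdot W$. ∎

## 3. Example: A Blow-Up of $\mathbb P(1,1,1,3)$

### 3.1. The Geometry

The crepant resolution of $\mathbb P(1,1,1,3)$ is the bundle $\mathbb F_3=\mathbb P(\mathcal O(-3)\oplus\mathcal O)$ over $\mathbb P^2$. Let $E$ be the exceptional divisor and $h$ the pull-back of the class of a line. The infinity section has class $H=E+3h$.

All smooth points of $\mathbb P(1,1,1,3)$ are equivalent under automorphisms. Choose a torus-fixed one, $p$, and let $\mathcal X$ and $Y$ be the blow-ups of $\mathbb P(1,1,1,3)$ and $\mathbb F_3$ at $p$. Write $S$ for the new exceptional divisor.

Let $\ell\subset E$ and $\ell'\subset S$ be lines, and let $C$ be the strict transform of the fibre through $p$. The degrees of the six toric divisors $D_j$ of $Y$ on these curves are:

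| | $h$ | $h-S$ | $h-S$ | $E$ | $H-S$ | $S$ |
|---|---|---|---|---|---|---|
| $\ell$ | $1$ | $1$ | $1$ | $-3$ | $0$ | $0$ |
| $C$ | $0$ | $-1$ | $-1$ | $1$ | $0$ | $1$ |
| $\ell'$ | $0$ | $1$ | $1$ | $0$ | $1$ | $-1$ |

The nef classes $p_1=h$, $p_2=H$, $p_3=H-S$ are dual to $\ell,C,\ell'$, so these curves generate the Mori cone. We have $c_1(Y)=2p_3$. The Novikov ring of $\mathcal X$ is $\mathbb C[[v,w]]$, where
$$
v=u^{\pi_*C}=q_1^{1/3}q_2,\qquad w=u^{\pi_*\ell'}=q_3 .
$$
With $t=\log q_1$, put
$$
\tau=\sum p_i\log q_i=-\tfrac t3E+H\log v+(H-S)\log w .
$$

Restriction to the face $p_3^\perp$ sets $w=0$. The resulting product on $Y$ is determined by the *Yukawa coupling* $\mu$. This is the tensor of third derivatives with respect to $\tau$ of
$$
\mathcal F=\frac16\int_Y\tau^3+\sum_{p_3\cdot d=0,\ d\neq 0}N_d\,q^d=\frac16\int_Y\tau^3+\sum_{k\ge0}\mathcal F_k(t)\,v^k ,
$$
where $N_d$ is the genus-zero invariant without insertions. We write $\mu(xyz)$ for its value on $x,y,z$.

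### 3.2. Mirror Symmetry for $Y$

Since $Y$ is a smooth projective toric variety with $c_1$ nef, Givental's mirror theorem [7] applies. It says that
$$
I(y,z)=z\prod_iy_i^{p_i/z}\sum_{d_1,d_2,d_3\ge0}y^d\prod_{j=1}^6\frac{\prod_{k\le0}(D_j+kz)}{\prod_{k\le D_j\cdot d}(D_j+kz)}
$$
is equal to the $J$-function
$$
J(\tau,z)=z+\tau+\frac1z\Big(\frac{\tau^2}2+\sum_{d\ne0}\sum_\alpha q^d\langle\phi_\alpha\rangle_{0,1,d}\,\phi^\alpha\Big)+O(z^{-2}),
$$
where $\tau=\tau(y)$ is read off from the coefficient of $z^0$ in $I$.

If exactly $k$ of the $D_j$ are negative on $d$, then the $d$-th term of $I$ is divisible by these $D_j$ and is $O(z^{1-c_1\cdot d-k})$. The table gives two consequences.

First, if $c_1\cdot d=0$ and $k=1$, the negative divisor is $E$. So $\tau=\sum p_i\log y_i+g(y_1,y_2)E$ for a power series $g$. Hence $v=y_1^{1/3}y_2$ and $w=y_3$. Putting $\psi=y_1^{-1/3}$, we have
$$
t=T(\psi,v)=-3\log\psi-3g=\sum_{k\ge0}T_k(\psi)\,v^k ,
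$$
and each $T_k$ converges for large $|\psi|$.

Second, the only class with $c_1\cdot d=2$ and $k=0$ is the fibre class $C+\ell'$. Comparing the $H^0$-components of the coefficients of $z^{-1}$ gives
$$
\sum_d\langle\mathrm{pt}\rangle_{0,1,d}\,q^d=y_2y_3=\psi\,vw . \tag{3}
$$

Use $(\psi,v,w)$ as co-ordinates, and introduce the vector fields
$$
a=\partial_\psi,\qquad b=v\partial_v-w\partial_w,\qquad c=v\partial_v,\qquad r=\tfrac13(c-\psi a)-b .
$$
The first three commute. The Picard–Fuchs operators for the classes $C+\ell'$, $C$ and $\ell+C$ show that the $d_3=0$ part of $I$ is annihilated by
$$
a\circ(c-b),\qquad a\circ b-v\,r\circ r,\qquad (r+b)\circ b-v\,a\circ a . \tag{4}
$$
The symbols of these operators are the quadrics
$$
Q_1=a(c-b),\qquad Q_2=ab-vr^2,\qquad Q_3=(r+b)b-va^2 .
$$

The operators (4) annihilate $1$ and the components of $\tau$. Written in the co-ordinates $\tau$, they therefore have only second-order terms. They also annihilate the first derivatives of $\mathcal F$, which form the $H^4$-component of the coefficient of $z^{-1}$ in $J$. Identifying vector fields with classes in $H^2(Y)$ by means of $d\tau$, we obtain
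$$
\mu(Q_i\,x)=0\qquad\text{for all }x\text{ and }i=1,2,3. \tag{5}
$$
Under this identification $a$ is a multiple of $E$, and
$$
b=S-\tfrac13(v\partial_vT)E,\qquad c=H-\tfrac13(v\partial_vT)E . \tag{6}
$$

### 3.3. Elliptic Periods

Write $\theta=\psi\partial_\psi$. Applying the last two operators in (4) to $T$ gives, for $k\ge1$,
$$
9k\,T_k'=(2k-2+\theta)^2T_{k-1},\qquad k(k-\theta)T_k=3T_{k-1}'' . \tag{7}
$$
Put $\omega=T_0'$. For $k=1$ we find
$$
T_1'=\tfrac19(\psi\omega+\psi^2\omega'),\qquad T_1=\tfrac19\big((27+\psi^3)\omega'+\psi^2\omega\big), \tag{8}
$$
and therefore
$$
(27+\psi^3)\,\omega''+3\psi^2\omega'+\psi\,\omega=0 . \tag{9}
$$
By (7) and (9), every $T_k$ with $k\ge1$ is a linear combination of $\omega$ and $\omega'$ with coefficients in $\mathbb Q[\psi,(27+\psi^3)^{-1}]$.

Equation (9) is the classical Picard–Fuchs equation of the Hesse pencil $x^3+y^3+1+\psi xy=0$. The formula for $I$ gives
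$$
\omega=-3\sum_{k\ge0}(-1)^k\frac{(3k)!}{(k!)^3}\,\psi^{-3k-1}=\frac{-3}{(2\pi i)^2}\iint_{|x|=|y|=1}\frac{dx\,dy}{x^3+y^3+1+\psi xy}.
$$
Thus $\omega$ is a constant multiple of a period of the residue $\Omega$ of the integrand.

**Lemma 3.1.** *Let $\psi_0$ be an algebraic number with $\psi_0^3\ne-27$. For every branch of $\omega$, the number $\omega'(\psi_0)/\omega(\psi_0)$ is transcendental.*

*Proof.* Schneider's theorem [13] (see also [14]) states the following. Let $\Omega$ and $\Omega'$ be differentials of the first and second kind on an elliptic curve, all defined over $\overline{\mathbb Q}$, with linearly independent de Rham classes. Then the ratio of their integrals over any non-zero integral homology class is transcendental.

Take $\Omega'$ to be the Gauss–Manin derivative of $\Omega$. The two classes are independent at $\psi_0$, because the Wronskian of (9) is a non-zero multiple of $(27+\psi^3)^{-1}$. Analytic continuation replaces the cycle defining $\omega$ by another non-zero integral cycle. ∎

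### 3.4. The Yukawa Coupling

Let $R=\overline{\mathbb Q}[\psi,(27+\psi^3)^{-1}][[v]]$. Write $x=x_aa+x_bb+x_cc$.

**Lemma 3.2.** *We have $\mu(x^3)=\mu(b^3)\,M(x)$, where $\mu(b^3)=1+O(v)$ and $M$ is a cubic form with coefficients in $R$. Moreover*
$$
M\equiv\frac{9x_a^3}{27+\psi^3}+x_b^3+9x_c^3\pmod v ,
$$
*and modulo $v^2$ the coefficients of $x_ax_bx_c$, $x_ax_c^2$, $x_bx_c^2$ in $M$ are $6v$, $3v$, $3\psi v$ respectively.*

*Proof.* By (6), $\mu(b^3)=S^3+O(v)=1+O(v)$. The span of the $Q_i$ has the basis
$$
ac-vr^2,\qquad ab-vr^2,\qquad bc-v(3a^2+\psi r^2).
$$
So (5) expresses the value of $\mu$ on each of the seven monomials other than $a^3,b^3,c^3$ as $v$ times a linear combination of values of $\mu$. It expresses $\mu(abc)$ in three ways. Equating these and cancelling $v$ gives
$$
\mu(r^2b)=\mu(r^2c)=\mu(3a^3+\psi r^2a).
$$

We now have nine linear equations over $R$ for the nine values other than $\mu(b^3)$. Modulo $v$ they say that the seven mixed values vanish and that
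$$
\mu(b^3)=\tfrac19\mu(c^3)=\tfrac19(27+\psi^3)\,\mu(a^3).
$$
Their determinant is therefore a unit in $R$. Substituting back gives $\mu(abc)\equiv\mu(ac^2)\equiv v$ and $\mu(bc^2)\equiv\psi v$ modulo $v^2$. ∎

Adjoin to $R$ a cube root $\delta$ of $27+\psi^3$. Every cubic monomial except $x_ax_bx_c$ is divisible by a square, so we can complete cubes order by order in $v$. This produces linear forms $X_a,X_b,X_c$ over $R[\delta]$, congruent modulo $v$ to $x_a/\delta$, $x_b$, $x_c$, such that
$$
M=9X_a^3+X_b^3+9X_c^3+\gamma\,X_aX_bX_c,\qquad x_c=(\text{unit})\cdot(X_c+\alpha X_a+\beta X_b). \tag{10}
$$
Lemma 3.2 gives
$$
\alpha=-\tfrac19\delta v+O(v^2),\qquad\beta=-\tfrac19\psi v+O(v^2),\qquad\gamma=6\delta v+O(v^2). \tag{11}
$$

Up to a common scalar, a smooth plane cubic has only finitely many co-ordinate systems of the kind in (10). Indeed, $X_aX_bX_c=0$ must be one of the four triangles through its nine inflection points. This has the following consequence.

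**Lemma 3.3.** *Suppose that a smooth cubic $M$ and a linear form $x_c$ over $K$ are written as in (10). If the curve $M=0$ is defined over $L$ in some co-ordinates, then $\gamma\in L$. If the line $x_c=0$ is defined over $L$ in the same co-ordinates, then also $\alpha,\beta\in L$.* ∎

### 3.5. Analytic Continuation

We next show that every admissible path in the $t$-plane comes from a path in the base of the Hesse pencil which avoids the singular fibres.

**Proposition 3.4.** *Suppose that the coefficients of $\mu$, as a series in $v$, can be continued along a path from $\operatorname{Re}t\ll0$ to $t_0$. Then the inverse function $\psi(t)$ of $T_0$ can be continued along this path. It satisfies $d\psi/dt\ne0$ and $\psi^3\ne-27$ at every point of the path, including $t_0$.*

*Proof.* By (6), $\mu(abc)=\omega\,\mathcal F_1'(t)\,v+O(v^2)$. So Lemma 3.2 gives
$$
\frac{d\psi}{dt}=\frac1\omega=\mathcal F_1'(t),\qquad (27+\psi^3)\,\mu(\partial_t^3)\big|_{v=0}=9\Big(\frac{d\psi}{dt}\Big)^3 .
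$$
Now $\mathcal F_1'$ is the coefficient of $v$ in $\mu(\partial_t\,S\,H)$. Hence $\psi(t)$ continues holomorphically along the path, and both identities persist.

Suppose that $\psi(t)-\psi(t_1)$ vanishes to order $k\ge2$ at a point $t_1$ of the path. Then $dt/d\psi$ is a multivalued solution of (9) near $\psi(t_1)$ which grows like $|\psi-\psi(t_1)|^{1/k-1}$. This is impossible: the exponents of (9) at its finite singular points are $0,0$, so its solutions grow at most logarithmically. Thus $d\psi/dt\ne0$. The second identity now gives $\psi^3\ne-27$. ∎

It follows that all the $T_k$ can be continued along the image path to $\psi_0=\psi(t_0)$. The identities above are identities between formal series in $v$ with holomorphic coefficients, so they remain valid there.

Consider a substitution $t\mapsto\hat t$, $v\mapsto\hat v$, where $\hat t,\hat v\in\mathbb C[[v]]$, $\hat t(0)=t_0$, and $\hat v$ has order exactly one. Since $\omega(\psi_0)\neq0$, there is a unique $\hat\psi\in\mathbb C[[v]]$ with
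$$
T(\hat\psi,\hat v)=\hat t,\qquad\hat\psi(0)=\psi_0 . \tag{12}
$$
After the substitution, $a,b,c$ form a basis of $H^2(Y)\otimes\mathbb C[[v]]$. In this basis the Yukawa coupling is a non-zero multiple of $M$ evaluated at $(\hat\psi,\hat v)$. This cubic is smooth, because its reduction modulo $v$ is smooth.

### 3.6. The Proof of Theorem 1.1(a)

Suppose that $\mathrm{QC}(\mathcal X)$ is isomorphic to a constant specialization. Set $w=0$ and extend scalars to $K$. Then $\hat t=t_0$ and $\hat v=\kappa v$ with $\kappa\in\overline{\mathbb Q}^\times$.

The specialized algebra is graded, and it is generated in degree one because its cubic form is smooth. Since $\mathrm{QC}(\mathcal X)|_{w=0}$ is defined over $\mathbb Q[[v]]$, Lemmas 2.3(a), 3.3 and 2.2 show that
$$
\hat\gamma=\gamma(\hat\psi,\kappa v)\in\overline{\mathbb Q}[[v]].
$$
By (11), $\delta(\psi_0)$ is algebraic, and hence so is $\psi_0$.

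The series $v^{-1}\big(\gamma(\psi,\kappa v)-\hat\gamma\big)$ lies in $\overline{\mathbb Q}[[\psi-\psi_0,v]]$. Its restriction to $v=0$ is $6\kappa(\delta(\psi)-\delta(\psi_0))$, which is not zero. By the Weierstrass preparation theorem its root $\hat\psi$ lies in $L$. So $\hat\psi$ has algebraic coefficients.

On the other hand, (12) and (8) show that the coefficient of $v$ in $\hat\psi$ is
$$
-\kappa\,\frac{T_1(\psi_0)}{\omega(\psi_0)}=-\frac\kappa9\Big((27+\psi_0^3)\frac{\omega'(\psi_0)}{\omega(\psi_0)}+\psi_0^2\Big).
$$
This is transcendental by Lemma 3.1, a contradiction.

For $\mathcal X\times\mathbb P^k$, set the Novikov variable of $\mathbb P^k$ to zero as well. The algebra is then tensored with $H^\bullet(\mathbb P^k)$, and its form is a multiple of $y_0^kM(x)$, where $y_0$ is the new co-ordinate. If this form is defined over $L$, then so is its unique non-linear irreducible factor $M$, and the same argument applies. ∎

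## 4. Example: A Calabi–Yau Threefold

We use a flop studied by Morrison and Vafa [10]. Let $B$ be the blow-up of $\mathbb P^2$ at a point, and let $h$ be the pull-back of the class of a line. Let $Z\to B$ be a general Weierstrass elliptic fibration with trivial canonical bundle. It is a smooth projective threefold with $b_2=3$, and its zero section $\sigma\cong B$ has normal bundle $K_B$.

The class $N=\sigma-K_B$ is nef and big. It vanishes exactly on the curves in $\sigma$, because $-K_B$ is ample and all fibres are irreducible. The class $N+h$ vanishes only on the $(-1)$-curve $C_0\subset\sigma$, whose normal bundle in $Z$ is $\mathcal O(-1)^{\oplus2}$. So $C_0$ has a projective flop $Y_{\rm CY}$, with flopped curve $C$.

The strict transform $E$ of $\sigma$ is a plane with normal bundle $\mathcal O(-3)$, and $E\cdot C=1$. The nef and big class $N+E+3h$ vanishes only on curves in $E$. By the base-point-free theorem it contracts $E$ to a $\frac13(1,1,1)$ point of a projective Calabi–Yau variety. Let $\mathcal X_{\rm CY}$ be the corresponding orbifold.

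*Proof of Theorem 1.1(b).* Let $Z'=\mathbb P(K_B\oplus\mathcal O)$, with $\sigma$ the section that has normal bundle $K_B$. The flop of $C_0\subset Z'$ is the toric variety $Y$ of Section 3, and $N$ becomes $H-S$. Indeed, the degree vectors of $-C$, $\ell+C$ and $C+\ell'$ in the table of Section 3.1 are those of $C_0$, of a ruling of $\sigma$, and of a fibre of $Z'\to B$.

For both $Z$ and $Z'$, the group $H^2$ is spanned by $\sigma$ and $H^2(B)$, and triple intersections are determined by $\sigma^2=K_B\,\sigma$. The fibrewise exponential map identifies a neighbourhood of $\sigma$ in $Z'$ with one in $Z$. Therefore $Y_{\rm CY}$ and $Y$ have the same triple intersections, and isomorphic neighbourhoods of $E\cup C$.

Every non-constant stable map with degree in $N^\perp$ has image in $E\cup C$. So the two small quantum products agree after restriction to this face. Section 3.6 used only this restricted product and the rationality of the orbifold invariants. It therefore applies to $\mathcal X_{\rm CY}$. ∎

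## 5. Example: A Toric Fourfold

### 5.1. The Geometry

Return to the notation of Section 3. Let $p'\ne p$ be another torus-fixed point of the infinity section, and let $\Gamma$ be the torus-invariant line in that section which does not contain $p$.

Let $\widetilde{\mathcal X}$ and $\widetilde Y$ be the blow-ups of $\mathcal X\times\mathbb P^1$ and $Y\times\mathbb P^1$ along the point $(p',0)$ and the curve $\Gamma\times\{\infty\}$. Both are toric, and $\widetilde Y$ is a crepant resolution of the coarse space of $\widetilde{\mathcal X}$.

Write $S'$ and $S''$ for the exceptional divisors over the point and the curve, and $P$ for the class of a fibre over $\mathbb P^1$. Let $C'$ be the strict transform of the ruling of $\mathbb F_3\times\{0\}$ through $(p',0)$. Then $c_1(\widetilde Y)\cdot C'=2-3=-1$.

**Lemma 5.1.** *There is a nef class on $\widetilde Y$ which vanishes exactly on the curves in $E\times\{\mathrm{pt}\}$, the curves $C\times\{\mathrm{pt}\}$, and $C'$.*

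*Proof.* First blow up only $(p',0)$. The system $|H|$ embeds $\mathbb P(1,1,1,3)$ as an intersection of quadrics which does not contain the line $pp'$. So the hyperplanes through $p$ and $p'$ cut out exactly these two reduced points. It follows that $H-S-S'+P$ is base-point free.

Put $N=H-S-S'+2P$. A curve on which $N$ vanishes lies in a fibre over $\mathbb P^1$. Away from $0$, it is therefore $C$ or a curve in $E$.

Over $0$, the class $N$ is positive on curves in $S$ and $S'$, and on all rulings except $C$ and $C'$. Any other curve not in $E$ has $h$-degree $k>0$. Its $H$-degree is at least $3k$, and its degrees on $S$ and $S'$ are at most $k$. So $N$ is positive on it.

Finally, $\Gamma\times\{\infty\}$ is disjoint from all curves contracted by $N$, so blowing it up commutes with the contraction. Hence $kN-S''$ is as required for $k\gg0$. ∎

This class is pulled back from $\widetilde{\mathcal X}$. Restriction to its face gives the ring $\mathbb C[[v,\epsilon]]$, where $\epsilon=u^{\pi_*C'}$ has degree $-1$. We work modulo $\epsilon^2$.

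### 5.2. The Forms $F$ and $G$

Write a general divisor class as $\xi=x+y_1P+y_2S'+y_3S''$ with $x\in H^2(Y)$.

The curves that contribute modulo $\epsilon$ lie in $(E\cup C)\times\mathbb P^1$. Near this locus $\widetilde Y$ agrees with $Y\times\mathbb P^1$, so the quantum corrections are pulled back from $Y$. In particular Proposition 3.4 applies to any specialization of $\mathrm{QC}(\widetilde Y)$.

Fix a specialization. Setting $\epsilon=0$ in it gives series $\hat t$ and $\hat v$, and hence $\hat\psi$ by (12). From now on, functions of $(\psi,v)$ are evaluated at $(\hat\psi,\hat v)$ when we refer to the specialized algebra.

The normal bundle of $\Gamma\times\{\infty\}$ has degree $4$, and $x\cdot\Gamma=3x_c$ by (6). After rescaling $y_1$ by the unit $4\mu(b^3)$, the quartic form of the algebra at $\epsilon=0$ is
$$
F=y_1M(x)-y_2^4+12x_cy_3^3+4y_3^4 . \tag{13}
$$
Write $M_i=\partial M/\partial x_i$. The span of the second derivatives of $F$ is
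$$
W=\langle\,M_i,\ y_1x_i,\ y_2^2,\ y_3^2,\ x_cy_3\ :\ i=a,b,c\,\rangle . \tag{14}
$$
It has dimension $9=b_4(\widetilde Y)$, and the six first derivatives of $F$ are independent. So the algebra is generated in degree one.

The terms of order $\epsilon$ come from classes $d$ in the face with $S'\cdot d=1$. These have virtual dimension zero. We use Hu's theorem [8, Theorem 1.4]: in genus zero, a point insertion may be replaced by blowing up a point and subtracting from the degree the class of a line in the exceptional divisor. The blow-up along $\Gamma\times\{\infty\}$ does not meet the curves in question. So $N_d=\langle\mathrm{pt}\rangle_{0,1,\bar d}^{Y}$, where $\bar d$ is the image of $d$ in $Y$.

In (3), $vw$ is the Novikov variable of the fibre class. Hence
$$
\sum_{S'\cdot d=1}N_d\,q^d=\epsilon\,\psi .
$$
By the Divisor Equation, $\epsilon G(\xi)$ is the third derivative of this function along the straight line in $H^2(\widetilde Y)$ with direction $\xi$.

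Let $\psi_k(x)$ be the $k$-th derivative of $\psi$ along that line, so that $\psi_1=x_a$. The derivative of $\log\epsilon$ is $\xi\cdot(C'+\ell/3)=x_c+y_2$. Therefore
$$
G=\psi_3+3\psi_2\,(x_c+y_2)+3x_a(x_c+y_2)^2+\psi\,(x_c+y_2)^3 . \tag{15}
$$
A specialization multiplies $\epsilon$ by a unit, which only rescales $G$. The $\epsilon$-dependence of the substitutions for $t$ and $v$ changes the deformation by terms of degree zero, which do not contribute to $G$.

**Proposition 5.2.** *For no specialization is the pair $(F,G)$ defined over $L$.*

We assume that it is, and derive a contradiction in the next two subsections.

### 5.3. The Mirror Co-ordinates Are Algebraic

**Lemma 5.3.** $\hat\psi$ *and* $\hat v$ *lie in* $\overline{\mathbb Q}[[v]]$.

*Proof.* By (14), the point $[P]$ is the only triple point of the hypersurface $F=0$. The tangent cone there is $M(x)=0$, and its vertex is $U=\langle P,S',S''\rangle$.

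The linear forms $\partial_\eta\partial_{\eta'}\partial_\zeta F$, with $\eta,\eta'\in U$ and $\zeta\in V$, span $\langle y_2,y_3,x_c\rangle$. Those that vanish on $U$ are the multiples of $x_c$. So $F$ determines the curve $M=0$ and the line $x_c=0$ in $\mathbb P(V/U)$, and both are defined over $L$.

By Lemmas 3.3 and 2.2, $\alpha(\hat\psi,\hat v)$ and $\beta(\hat\psi,\hat v)$ lie in $\overline{\mathbb Q}[[v]]$. By (11), $\beta/\alpha=\psi/\delta+O(v)$. Thus $\psi_0^3/(27+\psi_0^3)$ is algebraic, and so is $\psi_0$.

Near $(\psi_0,0)$ the map $(\psi,v)\mapsto(\beta/\alpha,\alpha)$ is therefore given by power series over $\overline{\mathbb Q}$. Its Jacobian determinant at that point is $-3/\delta(\psi_0)^3\neq0$. The formal inverse function theorem completes the proof. ∎

Hence the form (13) has coefficients in $L$ in the co-ordinates $x_a,x_b,x_c,y_1,y_2,y_3$.

**Lemma 5.4.** *In these co-ordinates, $G$ is congruent modulo $V^*\cdot W$ to a scalar multiple of a form with coefficients in $L$.*

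*Proof.* It suffices to show that $F$ has finite stabilizer in $GL(V)$. For then the projective transformations between any two $L$-models of the hypersurface $F=0$ form a finite $L$-scheme, so they are all defined over $L$.

Suppose that $\sum l_i\,\partial F/\partial x_i+\sum k_j\,\partial F/\partial y_j=0$, where the $l_i$ and $k_j$ are linear forms. The terms divisible by $y_2^3$ give $k_2=0$. Separating the terms divisible by $y_3^2$ from the rest gives
$$
k_1M+y_1\sum l_iM_i=0,\qquad 3l_cy_3+k_3(9x_c+4y_3)=0 .
$$
The first equation forces $k_1=-3\nu y_1$ for a scalar $\nu$. The $M_i$ form a regular sequence of quadrics and so have no linear syzygy. Thus $l_i=\nu x_i$. Unique factorization in the second equation now gives $\nu=0$ and $k_3=0$. So the stabilizer has trivial Lie algebra. ∎

### 5.4. A Transcendental Invariant

Let $\Psi$ be a homogeneous polynomial of degree $k$ in $a,b,c$, and let $f$ be a form of degree $k$ in $x$. Write $\langle\Psi,f\rangle$ for the value on $\Psi$ of the polarization of $f$. Write $\Psi(\partial)$ for the differential operator obtained by expanding $\Psi$ in the commuting vector fields $a,b,c$, with coefficients on the left.

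**Lemma 5.5.** *There is a cubic $\Phi$ in $a,b,c$, with coefficients in $\mathbb Q[\psi,v]$, such that:*

*(a) the partial derivatives of $\Phi$ are $\mathbb Q[\psi,v]$-linear combinations of $Q_1,Q_2,Q_3$;*

*(b) $\langle Q_1,\psi_2\rangle=\langle Q_3,\psi_2\rangle=0$ and $\langle Q_2,\psi_2\rangle=-v\psi/9$;*

*(c) $\langle\Phi,\psi_3\rangle=-\Theta_0-\Theta_1\,T_{\psi\psi}/T_\psi$, where $\Theta_0,\Theta_1\in R$ and*
$$
\Theta_1\equiv v\psi^2-20v^2\pmod{v^2\psi,\ v^3}.
$$

The proof is in Appendix A.

*Proof of Proposition 5.2.* Define two linear functionals on cubic forms on $V$:
$$
\lambda_1(G)=\Big\langle Q_1,\frac{\partial G}{\partial y_2}\Big|_{y=0}\Big\rangle,\qquad\lambda_2(G)=\big\langle\Phi,G|_{y=0}\big\rangle .
$$
By Lemma 5.3 they are defined over $L$. They vanish on $V^*\cdot W$, by (14), (5) and Lemma 5.5(a).

For the form (15), Lemma 5.5(b) gives
$$
\lambda_1(G)=\big\langle a(c-b),\ 3\psi_2+6x_ax_c+3\psi x_c^2\big\rangle=3 .
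$$
So Lemma 5.4 implies that $\lambda_2(G)\in L$.

By Lemma 5.5(a) and (b), the last three terms of (15) contribute to $\lambda_2(G)$ a polynomial in $\hat\psi,\hat v$ with rational coefficients. Part (c) and Lemma 5.3 then show that $\Theta_1T_{\psi\psi}/T_\psi$, evaluated at $(\hat\psi,\hat v)$, lies in $L$.

The series $\Theta_1(\hat\psi,\hat v)\in\overline{\mathbb Q}[[v]]$ is not zero. If $\psi_0\ne0$, it equals $\psi_0^2\hat v+O(v^2)$. If $\psi_0=0$, it equals $-20\hat v^2+O(v^3)$.

Hence $(T_{\psi\psi}/T_\psi)(\hat\psi,\hat v)$ lies in $L\cap\mathbb C[[v]]=\overline{\mathbb Q}[[v]]$. Its constant term is $\omega'(\psi_0)/\omega(\psi_0)$, and $\psi_0$ is algebraic. This contradicts Lemma 3.1. ∎

### 5.5. The Proof of Theorem 1.2

After restriction to the face, $\mathrm{QC}(\widetilde{\mathcal X})$ is a graded algebra defined over $\mathbb Q[[v,\epsilon]]$, with $\deg v=0$ and $\deg\epsilon=-1$. The space $H^2_{\rm orb}(\widetilde{\mathcal X})$ is spanned by five untwisted classes and one twisted class, so it has the same dimension as $V$.

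If $\mathrm{QC}(\widetilde{\mathcal X})$ were isomorphic to a specialization, Lemma 2.3(b) would show that $(F,G)$ is defined over $L$. This contradicts Proposition 5.2, and proves the theorem for $n=4$.

For $n=4+k$, take $\widetilde{\mathcal X}\times\mathbb P^k$ and set the new Novikov variable to zero. Up to scalars the two forms become $y_0^kF$ and $y_0^kG$. Suppose that this pair is defined over $L$.

The quartic $F$ is irreducible, because it is linear in $y_1$ with coprime coefficients. So the factors $y_0$ and $F$ are defined over $L$. So is the splitting of the degree-one part into $\ker y_0=V$ and the vertex of $F$.

Taking the coefficient of $y_0^k$ maps the products of linear forms with second derivatives of $y_0^kF$ into $V^*\cdot W$. Hence $(F,G)$ is defined over $L$, which is again a contradiction. ∎

### 5.6. Open Questions

Our proof uses that the exceptional periods are elliptic. For $\mathbb C^n/\mathbb Z_n$ with $n\geq5$, the same approach would require transcendence results for periods of higher-dimensional Calabi–Yau varieties. It would also be useful to have a geometric criterion for Ruan's Conjecture to hold. The Hard Lefschetz condition is not such a criterion: it fails both for $\mathbb P(1,1,1,3)$, where the conjecture is true [5], and for its blow-up, where it is false.

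## Appendix A. The Proof of Lemma 5.5

*Part (a).* Use $a,b,r$ as independent variables, so that
$$
Q_1=a(3r+2b+\psi a),\qquad Q_2=ab-vr^2,\qquad Q_3=b(r+b)-va^2 .
$$
Put $\rho=9-8\psi v$ and define $\Phi$ by
$$
\begin{aligned}
\partial\Phi/\partial a&=(48v^2-8\psi^2v-128\psi v^3)\,Q_1+(18\psi+192v^2)\,Q_2+3\rho\,Q_3,\\
\partial\Phi/\partial b&=\rho\,Q_1+4\rho\,Q_2-16v\rho\,Q_3,\\
\partial\Phi/\partial r&=-(12\psi v+128v^3)\,Q_1+(27+256v^3)\,Q_2-8v\rho\,Q_3 .
\end{aligned}
$$
These equations are consistent, because the two ways of computing each mixed derivative give the same answer:
$$
\begin{aligned}
\Phi_{ab}&=\rho\,\big((2\psi+32v^2)a+6b+3r\big),\\
\Phi_{br}&=\rho\,(3a-16vb-8vr),\\
\Phi_{ar}&=(144v^2-24\psi^2v-384\psi v^3)\,a+3\rho\,b-(36\psi v+384v^3)\,r .
\end{aligned}
$$
By Euler's formula, $3\Phi=\sum l_jQ_j$, where
$$
l_2=(18\psi+192v^2)a+4\rho b+(27+256v^3)r,\qquad l_3=\rho\,(3a-16vb-8vr).
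$$

*Part (b).* Along a straight line in $H^2(Y)$, the functions $\log v$, $\log w$ and $t=T(\psi,v)$ are affine. Differentiating $T$ two and three times gives
$$
T_\psi\,\psi_2+x^2(\partial)T=0,\qquad T_\psi\,\psi_3+3\psi_2\cdot x(\partial)T_\psi+x^3(\partial)T=0 . \tag{16}
$$
Since $r\circ r=r^2(\partial)+\frac19\psi a$, the equations (4) say that
$$
Q_1(\partial)T=Q_3(\partial)T=0,\qquad Q_2(\partial)T=\tfrac19v\psi\,T_\psi .
$$
Pairing the first equation of (16) with the $Q_i$ proves (b).

*Part (c).* Pairing the second equation of (16) with $\Phi$, and using (a) and (b), gives
$$
\langle\Phi,\psi_3\rangle=-\Theta/T_\psi,\qquad\Theta=\Phi(\partial)T-\tfrac19v\psi\;l_2(\partial)T_\psi .
$$
By Section 3.3, $\Theta$ is an $R$-linear combination of $\omega$ and $\omega'$. We compute its coefficients modulo the ideal $\mathfrak J=(v^2\psi,v^3)$.

As $T$ does not depend on $w$, we may put $c=b$. Then $r=-\frac13(2b+\psi a)$ and $Q_1=0$, while
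$$
Q_2=ab-\tfrac19v(2b+\psi a)^2,\qquad Q_3=\tfrac13b(b-\psi a)-va^2,
$$
$$
l_2\equiv(9\psi+192v^2)a+(18-32\psi v)b,\qquad l_3\equiv27a-96vb\pmod{\mathfrak J}.
$$
A monomial containing $b$ sends $T$ to a multiple of $v$, so its coefficient matters only modulo $(v\psi,v^2)$. Expanding $l_2Q_2+l_3Q_3$ with this in mind, we find
$$
\begin{aligned}
3\Phi(\partial)T&\equiv\big(27ab^2-40v\,b^3-v(27+\psi^3)a^3\big)(\partial)\,T\\
&\equiv v\big(27T_1'-(27+\psi^3)\omega''\big)+v^2\big(108T_2'-40T_1-27T_1'''\big).
\end{aligned}
$$
By (8) and (9), the first bracket equals $4\psi\omega+6\psi^2\omega'$. Modulo $\psi$, equations (7) and (8) give
$$
T_1\equiv3\omega',\qquad T_2'\equiv\tfrac29T_1\equiv\tfrac23\omega',\qquad T_1'''\equiv\tfrac49\omega' ,
$$
so the second bracket is congruent to $(72-120-12)\omega'=-60\omega'$. Also $\frac19v\psi\,l_2(\partial)T_\psi\equiv v\psi^2\omega'$. Hence
$$
\Theta\equiv\tfrac43v\psi\,\omega+(v\psi^2-20v^2)\,\omega'\pmod{\mathfrak J}.
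$$

Finally, $(T_\psi,T_{\psi\psi})$ is obtained from $(\omega,\omega')$ by a matrix over $R$ which is the identity modulo $v$. Rewriting $\Theta$ as $\Theta_0T_\psi+\Theta_1T_{\psi\psi}$ therefore changes its coefficients only by elements of $v\cdot(v\psi,v^2)=\mathfrak J$. ∎
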